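\documentclass[11pt]{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=1.25in]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Cont}{Cont}

\begin{document}

\title[Heegaard tori and contact mapping classes]{Heegaard tori and the contact\\ mapping class group of lens spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short proof of Min's computation of the contact mapping class group of the standard lens spaces. The original proof rests on an isotopy classification of Legendrian rational unknots. We replace it by an induction on the dividing slope of a solid torus, in which the main step is an intersection count for two disjoint bypasses.
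\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The study of contactomorphism groups in dimension three goes back to Eliashberg's work on the tight $3$--sphere \cite{El}. Their components have since been studied for Legendrian circle bundles \cite{Gi3,GM} and for $S^1\times S^2$ \cite{DG1}, and in several cases the whole homotopy type is now known \cite{EM,FMP}. For the standard lens spaces, the group of components was computed by Min \cite{Min}.

Most of Min's proof is spent on one difficulty. Even in a universally tight lens space, a smooth isotopy can drag a Heegaard torus through positions where it bounds a virtually overtwisted solid torus, and there the dividing set of a meridian disk need not be unique. The proof given here never compares these dividing sets. It uses that each disk carries a bypass, and that two disjoint bypasses cannot change the dividing slope by much.

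%-----------------------------------
\subsection{The contact mapping class group of lens spaces}
%-----------------------------------
All contact structures are cooriented, and all contact maps preserve coorientations. Fix coprime integers $p>q>0$ and let $\zeta=e^{2\pi i/p}$. The lens space $L(p,q)$ is the quotient of $S^3\subset\C^2$ by $(z_1,z_2)\mapsto(\zeta z_1,\zeta^qz_2)$. In polar coordinates $z_k=r_ke^{2\pi i\theta_k}$, its standard contact structure $\xi_{std}$ is the kernel of
\[
  \alpha=r_1^2\,d\theta_1+r_2^2\,d\theta_2 .
\]
It is tight by \cite{Be}. Replacing $\alpha$ by $-\alpha$ does not change the group $\Cont(L(p,q),\xi_{std})$ of contactomorphisms.

\begin{theorem}[Min \cite{Min}]\label{thm:main}
  The map $\pi_0(\Cont(L(p,q),\xi_{std}))\to\pi_0(\Diff_+(L(p,q)))$ is injective, and
  \[
    \pi_0(\Cont(L(p,q),\xi_{std}))=
    \begin{cases}
      \Z_2 & q^2\equiv1 \text{ and } q\not\equiv1 \pmod p,\\
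      1 & \text{otherwise.}
    \end{cases}
  \]
  In the first case the generator is $\sigma(z_1,z_2)=(z_2,z_1)$.
\end{theorem}

%-----------------------------------
\subsection{Maximal solid tori and rational unknots}
%-----------------------------------
A solid torus $W\subset L(p,q)$ is a \emph{Heegaard solid torus} if the closure $W'$ of its complement is also a solid torus. The meridians of $W$ and $W'$ have intersection number $p\ge2$. Hence $W$ has a unique longitude for which the meridian of $W'$ has slope in $(-1,0)$; see Section~\ref{sec:convex} for the slope convention. We always use this \emph{preferred longitude}. We call $W$ \emph{maximal} if $\partial W$ is convex with two dividing curves of slope $-1$. Theorem~\ref{thm:main} will be deduced from the following statement.

\begin{theorem}\label{thm:maximal}
  Let $\xi$ be a tight contact structure on $L(p,q)$ and $W$ a maximal solid torus. Let $F$ be a diffeomorphism of $L(p,q)$ that is smoothly isotopic to the identity and restricts to a contact embedding on a neighborhood of $W$. Then $F$ agrees near $W$ with a contactomorphism that is contact isotopic to the identity.
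\end{theorem}

The core of a Heegaard solid torus is called a \emph{rational unknot}. Each of its Legendrian representatives has twisting number $-1$ relative to the preferred longitude, or is a stabilization of one that does \cite[Section~5]{BE}. So the next corollary recovers Min's uniqueness theorem for these knots \cite[Proposition~3.5]{Min}. It is not needed for Theorem~\ref{thm:main}.

\begin{corollary}\label{cor:unknot}
  In any tight contact structure on $L(p,q)$, two Legendrian representatives of an oriented rational unknot with twisting number $-1$ are Legendrian isotopic.
\end{corollary}

Let us compare the two proofs. Min first shows that a universally tight solid torus has trivial contact mapping class group. Legendrian cores are then classified in universally tight solid tori, and next in all tight solid tori, by a case analysis that moves their intersections with a meridian disk across its dividing set. Finally, an isotopy of Heegaard tori is broken into bypass attachments, along which the two cores are tracked in turn.

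We keep Min's plan of fixing one Heegaard solid torus and then treating the other. We also keep the first step, which is reproved with the same idea in Proposition~\ref{prop:rigid}. The two classifications of Legendrian cores are replaced by Lemma~\ref{lem:two} and Proposition~\ref{prop:unique}, whose proofs are the new part of this paper. The last step is replaced by stabilizing the core of $W'$. This uses the Fuchs--Tabachnikov theorem, which holds in every contact $3$--manifold and is our only substantial input not used in \cite{Min}. We do not need the decomposition of an isotopy into bypass attachments, the theory of trivial bypasses, the attach=dig principle, or the rational classical invariants.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Background and preliminary results}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Nothing in this section is new. We use freely the contact isotopy extension theorem and the basic facts about convex surfaces: genericity, Giroux flexibility, Legendrian realization and Giroux's tightness criterion. These can be found in \cite{Ge,Gi1,Ho}. Two surfaces are \emph{convex isotopic} if they are isotopic through convex surfaces.

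%-----------------------------------
\subsection{Meridian disks and bypasses}\label{sec:convex}
%-----------------------------------
Let $V$ be a tight solid torus with convex boundary, meridian $\mu$ and longitude $\lambda$. The class $m\mu+n\lambda$ has slope $m/n$. Signs are chosen so that a standard neighborhood of a Legendrian core with twisting number $m$ has dividing slope $m$.

Suppose that $\partial V$ has two dividing curves of slope $s=m/n$, in lowest terms with $n\geq1$. By flexibility, after shrinking $V$ by an arbitrarily small amount, there is a collar $\R^2/\Z^2\times(-\epsilon,0]$ of $\partial V$ with coordinates $(x,y,z)$ on which
\[
  \xi=\ker(\cos\vartheta\,dz+\sin\vartheta\,dx),\qquad \vartheta=2\pi(ny-mx),
\]
and the Legendrian circles $\{x=c\}\subset\partial V$ are meridians. We then say that $V$ has \emph{standard boundary}. The vector field $Z=\partial_x+s\,\partial_y$ preserves $\xi$ on the collar.

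By a \emph{meridian disk} we mean a properly embedded disk that agrees near $\partial V$ with $\{x=c\}$ for some $0<c<1$. Since $V$ is irreducible, any two are isotopic through meridian disks. For a convex meridian disk, we require the transverse contact vector field to equal $Z$ near the boundary. Every neighborhood of a meridian disk contains a convex one \cite[Proposition~3.1]{Ho}, whose dividing set consists of $n$ arcs.

By a \emph{bypass} we mean a bypass half-disk $\Delta\subset V$ for $\partial V$, attached along an arc of one of the circles $\{x=c\}$. The attaching arc meets the dividing set at its two ends and at one interior point. Removing an arbitrarily thin neighborhood of $\partial V\cup\Delta$ leaves a solid torus $V_\Delta$ with convex boundary. Its dividing set differs from that of $\partial V$ only near the attaching arc.

\begin{theorem}[Honda {\cite[Section~3.4]{Ho}}]\label{thm:bypass}
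  Let $V$ be a tight solid torus with standard boundary of slope $s=m/n$, where $n\geq2$.
  \begin{enumerate}
    \item Every neighborhood of a convex meridian disk contains a bypass. So does every neighborhood of a convex annulus that joins a circle $\{x=c\}$ to a Legendrian curve with twisting $-1$ relative to the annulus.
    \item For any bypass $\Delta$, the torus $\partial V_\Delta$ has two dividing curves. Their slope is the smallest rational number adjacent to $s$ in the Farey graph. In particular, it lies in $[\lfloor s\rfloor,s)$ and has denominator less than $n$.
  \end{enumerate}
\end{theorem}

The next lemma is the purely topological part of Colin's isotopy discretization \cite{Co}.

\begin{lemma}\label{lem:chain}
  Let $\mathcal A$ be a family of compact subsets of $V$. Suppose that every neighborhood of every meridian disk contains a member of $\mathcal A$, and that every member misses some meridian disk. Then any two members are joined by a finite sequence of members in which consecutive terms are disjoint.
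\end{lemma}

\begin{proof}
  Given $A,A'\in\mathcal A$, take an isotopy of meridian disks $D_t$ such that $D_0$ misses $A$ and $D_1$ misses $A'$. Each $D_t$ misses some member, for instance one lying near a parallel copy of $D_t$, and nearby disks miss the same member. So there are $0=t_0<\dots<t_k=1$ and members $A_1,\dots,A_k$ such that $A_i$ misses $D_t$ for $t\in[t_{i-1},t_i]$. Put $A_0=A$ and $A_{k+1}=A'$. Both $A_i$ and $A_{i+1}$ miss $D_{t_i}$, so both miss a member $B_i$ lying close to $D_{t_i}$. The sequence is $A_0,B_0,A_1,\dots,B_k,A_{k+1}$.
\end{proof}

The lemma applies to the family of convex meridian disks. If $n\geq2$, it also applies to the family of bypasses. Here the first hypothesis is Theorem~\ref{thm:bypass}(1), and the second holds because a smooth isotopy shrinks a bypass into a small neighborhood of its attaching arc.

%-----------------------------------
\subsection{Tight contact structures on a ball and a solid torus}
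%-----------------------------------

\begin{theorem}[Eliashberg {\cite[Theorems~2.1.3 and~2.4.2]{El}}, see also \cite{EM}]\label{thm:ball}
  \leavevmode
  \begin{enumerate}
    \item Two tight contact structures on a $3$--ball that induce the same characteristic foliation on the boundary are isotopic relative to the boundary.
    \item For a tight ball with convex boundary, the group of contactomorphisms supported in the interior is connected.
  \end{enumerate}
\end{theorem}

A characteristic foliation determines the germ of a contact structure. So, as usual, (1) also holds for a ball with corners near which the two structures agree, and the isotopy can be taken stationary near any closed part of the boundary near which they agree.

\begin{theorem}[Giroux \cite{Gi2}, Honda {\cite[Theorem~2.2(4), Sections~4 and~5.1]{Ho}}]\label{thm:solid}
  Let $V$ be a tight solid torus with convex boundary of dividing slope $s$.
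  \begin{enumerate}
    \item We have $s\neq\infty$, and every boundary-parallel convex torus in $V$ has slope in $(-\infty,s]$. Each rational number in this interval is the slope of such a torus with two dividing curves.
    \item If $\partial V$ and a boundary-parallel convex torus $T$ both have two dividing curves of slope $s$, then $T$ is convex isotopic to $\partial V$ in $V$.
    \item Suppose that $V$ has standard boundary and $s=m/n$. If $n=1$ or $V$ is universally tight, then the circles $\{x=c\}$ have rotation number $\pm(n-1)$.
  \end{enumerate}
\end{theorem}

%-----------------------------------
\subsection{Convex isotopy and contact isotopy}
%-----------------------------------
We need Giroux flexibility with a parameter \cite{Gi1,Gi3,GM}. We recall the argument in order to obtain the exact form that we use.

\begin{lemma}\label{lem:convex}
  Let $\Sigma$ be a convex torus with two dividing curves in a closed tight manifold $(Y,\xi)$, or a convex meridian disk in a tight solid torus $(Y,\xi)$ with standard boundary. Let $j$ be a contact embedding of a neighborhood of $\Sigma$ into $Y$ that is the identity near $\partial\Sigma$. Suppose that the inclusion of $\Sigma$ is joined to $j|_\Sigma$ by embeddings $\phi_t$ that have convex images and are independent of $t$ near $\partial\Sigma$. Then $j$ agrees near $\Sigma$ with the time-one map of a contact isotopy supported in the interior of $Y$.
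\end{lemma}

\begin{proof}
  All choices below are made independent of $t$ near $\partial\Sigma$. The contact vector fields positively transverse to a surface form a convex set, and they remain transverse to nearby surfaces. So there is a smooth family of contact vector fields $X_t$ transverse to $\phi_t(\Sigma)$ with $X_1=j_*X_0$. After the usual cut-off of their Hamiltonians, their flows extend $\phi_t$ to embeddings $\Phi_t\colon\Sigma\times\R\to Y$ with $\Phi_1=j\circ\Phi_0$. We obtain a loop of $\R$--invariant contact structures
  \[
    \Phi_t^*\xi=\ker(\beta_t+u_t\,dw),
  \]
  where $w$ is the coordinate on $\R$.

  We first make the dividing set $\Gamma_t=u_t^{-1}(0)$ constant. Choose an isotopy $h_t$ of $\Sigma$ with $h_t(\Gamma_0)=\Gamma_t$. Then $h_1$ is isotopic to the identity through diffeomorphisms preserving $\Gamma_0$. For a disk, this holds because $\Gamma_0$ consists of arcs cutting it into disks. For a torus, $h_1$ preserves the positive annulus and acts trivially on homology, so it preserves each oriented dividing curve. Up to isotopy, it therefore consists of opposite numbers of Dehn twists in the two annuli, and these are undone by rotating one dividing curve. Thus we can choose $h_t$ with $h_1=\id$, and replace $\Phi_t$ by $\Phi_t\circ(h_t\times\id)$.

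  Now rescale the forms so that $u_t=u_0$. For fixed $u_0$ the contact condition is convex in $\beta$, so $(1-r)\beta_0+r\beta_t+u_0\,dw$ is a contact form for $r\in[0,1]$. Apply Gray's theorem in the variable $r$; its vector field is $\R$--invariant, hence complete. This gives diffeomorphisms $\psi_t$ of $\Sigma\times\R$ with $\psi_t^*\Phi_t^*\xi=\Phi_0^*\xi$ and $\psi_0=\psi_1=\id$. The contact embeddings $\Phi_t\circ\psi_t\circ\Phi_0^{-1}$ join the inclusion to $j$, and near $\Sigma$ they extend to a contact isotopy of $Y$.
\end{proof}

\begin{theorem}[Fuchs--Tabachnikov \cite{FT} for $\R^3$, Ding--Geiges {\cite[Theorem~1]{DG2}} in general]\label{thm:FT}
  If two oriented Legendrian knots in a contact $3$--manifold are smoothly isotopic, then some stabilization of the first is Legendrian isotopic to some stabilization of the second.
\end{theorem}

%-----------------------------------
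\subsection{The mapping class group of lens spaces}
%-----------------------------------
The map $\tau(z_1,z_2)=(\bar z_1,\bar z_2)$ descends to $L(p,q)$, and so does $\sigma$ when $q^2\equiv1\pmod p$. We have $\tau^*\alpha=-\alpha$ and $\sigma^*\alpha=\alpha$.

\begin{theorem}[Bonahon \cite{Bo}]\label{thm:bonahon}
  The group $\pi_0(\Diff_+(L(p,q)))$ is generated by $\tau$, together with $\sigma$ when $q^2\equiv1\pmod p$. Its order is $1$ if $p=2$, it is $4$ if $q^2\equiv1$ and $q\not\equiv\pm1\pmod p$, and it is $2$ otherwise.
\end{theorem}

On $\pi_1(L(p,q))=\Z_p$, the maps $\tau$ and $\sigma$ act as multiplication by $-1$ and by $q$. Comparing orders, we see that this action identifies $\pi_0(\Diff_+(L(p,q)))$ with $\{\pm1,\pm q\}\subset\Z_p^\times$ if $q^2\equiv1$, and with $\{\pm1\}$ otherwise.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Maximal solid tori in lens spaces}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

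We prove two propositions about a solid torus and then combine them to obtain Theorem~\ref{thm:maximal}. The first is \cite[Theorem~3.1]{Min}. For the integer case see also \cite{Gi3}, and for a version of the disk argument with arbitrarily many parameters see \cite{FMP}.

\begin{proposition}\label{prop:rigid}
  Let $V$ be a tight solid torus whose boundary is convex with two dividing curves. Suppose that their slope is an integer or that $V$ is universally tight. Then the group of contactomorphisms supported in the interior of $V$ is connected.
\end{proposition}

\begin{proof}
  Let $f$ be such a contactomorphism. We may assume that $V$ has standard boundary of slope $m/n$. The dividing set cuts a convex meridian disk $D$ into $n+1$ disks, and by Theorem~\ref{thm:solid}(3),
  \[
    \chi(D_+)-\chi(D_-)=\rot(\partial D)=\pm(n-1),
  \]
  with a sign independent of $D$. So there is only one region of the opposite sign. This determines the dividing set of $D$ up to isotopy.

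  We claim that disjoint convex meridian disks $D_0$ and $D_1$ are isotopic through convex meridian disks. Consider the ball between them that misses the circle $\{x=0\}$. Identify it with $D_0\times[0,1]$ so that the dividing sets correspond and the vertical vector field is a constant multiple of $Z$ near $\partial V$. By flexibility, after a convex isotopy of $D_1$ the characteristic foliations correspond as well. An invariant neighborhood of $D_0$ defines a vertically invariant tight contact structure on $D_0\times[0,1]$. It agrees with $\xi$ near $\partial V$ and induces the same foliations on both ends. By Theorem~\ref{thm:ball}(1) it is isotopic to $\xi$, and the images of the slices $D_0\times\{t\}$ prove the claim.

  By Lemma~\ref{lem:chain}, $D$ and $f(D)$ are therefore joined by a path of convex meridian disks. Their boundaries are circles $\{x=c(t)\}$ with $0<c(t)<1$ and $c(0)=c(1)$. Extend $Z$ to a contact vector field on $V$, and move the disk with parameter $t$ by its flow for time $c(0)-c(t)$. The path is now constant near $\partial D$. Since a diffeomorphism of a disk is isotopic to the identity relative to the boundary, we can parametrize the path so that it ends at $f|_D$. By Lemma~\ref{lem:convex}, after a contact isotopy $f$ is the identity near $\partial V\cup D$. It is then supported in a tight ball, and Theorem~\ref{thm:ball}(2) applies.
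\end{proof}

Now let $V$ be any tight solid torus whose boundary is convex with two dividing curves of slope in $[-1,0)$. A \emph{maximal torus} in $V$ is a boundary-parallel convex torus in the interior with two dividing curves of slope $-1$. The following lemma is the key observation.

\begin{lemma}\label{lem:two}
  Suppose that $V$ has standard boundary of slope $s\in(-1,0)$. For any two disjoint bypasses, there is a maximal torus that misses both.
\end{lemma}

\begin{proof}
  Let $\Gamma$ be the dividing set of $\partial V$, and let $\gamma$ be a linear core of one of the two annuli of $\partial V\setminus\Gamma$. Each attaching arc meets $\gamma$ once. Push $\gamma$ along the arc, away from its middle intersection with $\Gamma$, and over its endpoint. This frees $\gamma$ from the arc and creates two intersections with $\Gamma$. Doing so for both arcs, we obtain a curve $\gamma'$ of slope $s$ that misses the attaching arcs and meets $\Gamma$ in four points.

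  Remove both bypasses from $V$ to get a solid torus $V'$. The dividing set changes only near the attaching arcs, so the new dividing set also meets $\gamma'$ in four points. By tightness it consists of at least two parallel essential curves, of some slope $s'\ne\infty$. Hence the slopes $s$ and $s'$ have intersection number at most $2$.

  Write $s=-k/n$ in lowest terms, with $0<k<n$. If $s'<-1$, then $s'=-k'/n'$ in lowest terms with $k'>n'>0$, and the intersection number is
  \[
    nk'-kn'\;\geq\; n(n'+1)-(n-1)n'\;=\;n+n'\;\geq\;3 .
  \]
  So $s'\geq-1$, and $V'$ contains a maximal torus by Theorem~\ref{thm:solid}(1).
\end{proof}

The second proposition is a counterpart for tori of \cite[Proposition~3.3]{Min}.

\begin{proposition}\label{prop:unique}
  Let $V$ be a tight solid torus whose boundary is convex with two dividing curves of slope $s\in[-1,0)$. Then any two maximal tori $T$ and $T'$ are convex isotopic in $V$.
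\end{proposition}

\begin{proof}
  We use induction on the denominator $n$ of $s$. If $n=1$, both tori are convex isotopic to $\partial V$ by Theorem~\ref{thm:solid}(2). Let $n\geq2$, and shrink $V$ slightly so that it has standard boundary.

  First, $T$ misses some bypass $\Delta$. Indeed, on a convex copy of $T$ slightly closer to $\partial V$, Legendrian realize a meridian that meets the dividing set twice. Join it to a circle $\{x=c\}$ by a convex annulus disjoint from $T$, and apply Theorem~\ref{thm:bypass}(1). Likewise $T'$ misses a bypass $\Delta'$.

  By Lemma~\ref{lem:chain}, there are bypasses $\Delta=\Delta_0,\dots,\Delta_k=\Delta'$ with consecutive terms disjoint. For $1\le i\le k$, Lemma~\ref{lem:two} gives a maximal torus $T_i$ that misses $\Delta_{i-1}\cup\Delta_i$. Put $T_0=T$ and $T_{k+1}=T'$. For $0\le i\le k$, both $T_i$ and $T_{i+1}$ miss $\Delta_i$. So both are maximal tori in $V_{\Delta_i}$, if the neighborhood removed from $V$ is thin enough. By Theorem~\ref{thm:bypass}(2), the induction hypothesis applies to $V_{\Delta_i}$. Hence $T_i$ is convex isotopic to $T_{i+1}$.
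\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:maximal}]
  We are free to compose $F$ with the time-one map of a contact isotopy. Let $T=\partial W$ and let $W'$ be the closure of the complement of $W$. Choose oriented Legendrian cores $L$ of $W'$ and $L'$ of $F(W')$, with $L'$ smoothly isotopic to $F(L)$ in $F(W')$. Then $L$ and $L'$ are smoothly isotopic in $L(p,q)$. A small stabilization of a core is again a core, so by Theorem~\ref{thm:FT} we may take them to be Legendrian isotopic. After composing $F$ with a contact isotopy, we have $L'=L$.

  Let $V$ be the closure of the complement of a thin standard neighborhood of $L$. It is a Heegaard solid torus containing $W$ and $F(W)$, and both $T$ and $F(T)$ are parallel to $\partial V$. In particular, the three preferred longitudes agree. The torus $\partial V$ has two dividing curves, and their slope $s$ is at least $-1$ by Theorem~\ref{thm:solid}(1). If $s\geq0$, the same theorem would give a boundary-parallel convex torus in $V$ whose dividing curves are meridians of the solid torus on its other side, which tightness forbids. So $s\in[-1,0)$, and $T$ and $F(T)$ are maximal tori in $V$.

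  By Proposition~\ref{prop:unique}, there is a smooth isotopy $\rho_t$ of $L(p,q)$ that fixes $L$ and carries $T$ to $F(T)$ through convex tori. The diffeomorphism $G=\rho_1^{-1}\circ F$ preserves $W$ and $W'$, the orientation, and the generator $[L]$ of $H_1(W')$. In $H_1(T)$ it preserves each of the two meridians up to sign, and the signs are equal because $G|_T$ preserves orientation. The meridian of $W$ is nonzero in $H_1(W')$, so both signs are positive. Thus $G|_T$ acts trivially on homology and is isotopic to the identity.

  We can therefore parametrize the tori $\rho_t(T)$ so that the path ends at $F|_T$. By Lemma~\ref{lem:convex}, after a contact isotopy $F$ is the identity near $T$. Now $F|_W$ is a contactomorphism supported in the interior of $W$, and Proposition~\ref{prop:rigid} finishes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:unknot}]
  Standard neighborhoods of the two knots are maximal solid tori. The Legendrian neighborhood theorem gives a contactomorphism between slightly larger neighborhoods that takes one oriented knot to the other. With their contact framings the knots are isotopic as framed knots, so this map extends to a diffeomorphism smoothly isotopic to the identity. Apply Theorem~\ref{thm:maximal}.
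\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Contact mapping classes of the standard lens spaces}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

It remains to find a maximal solid torus in $\xi_{std}$ with universally tight complement, and to decide which smooth mapping classes contain a contactomorphism.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  The functions
  \[
    x=p\,\theta_1,\qquad y=\theta_2-q\,\theta_1,\qquad s=-\frac1p\left(q+\frac{r_1^2}{r_2^2}\right)
  \]
  identify $\{z_1z_2\neq0\}\subset L(p,q)$ with $\R^2/\Z^2\times(-\infty,-q/p)$, and $\xi_{std}$ with $\ker(dy-s\,dx)$. Put $u=x+y$, and consider the torus $T=\{s=-1+\epsilon\sin2\pi u\}$, where $0<\epsilon<1-q/p$. Its characteristic foliation is given by $du/dx=\epsilon\sin2\pi u$. This is a Morse--Smale foliation with two closed leaves, both of slope $dy/dx=-1$. So $T$ is convex with two dividing curves of slope $-1$.

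  Let $W$ be the side of $T$ containing $\{z_2=0\}$, and $W'$ the other side. The meridian of $W$ has slope $\infty$, and that of $W'$ has slope $-q/p\in(-1,0)$. Hence $W$ is maximal. The universal cover of $W'$ embeds in that of $\{z_2\neq0\}$, which is the standard tight $\R^3$ with contact form $d\theta_2+(r_1/r_2)^2d\theta_1$. Hence $W'$ is universally tight.

  Let $f$ be a contactomorphism that is smoothly isotopic to the identity. By Theorem~\ref{thm:maximal}, it is contact isotopic to one supported in the interior of $W'$. By Proposition~\ref{prop:rigid}, it is contact isotopic to the identity. This proves injectivity.

  By Theorem~\ref{thm:bonahon}, we may now regard $\pi_0(\Cont(L(p,q),\xi_{std}))$ as a subgroup $H\subset\Z_p^\times$. Let $H_0=\{1,q\}$ if $q^2\equiv1$, and $H_0=\{1\}$ otherwise. We must show that $H=H_0$. Since $\sigma^*\alpha=\alpha$, we have $H_0\subset H$. If $q\equiv-1$, then $H_0$ is the whole smooth mapping class group and we are done. If $q\not\equiv-1$, the smooth mapping class group is $H_0\sqcup(-H_0)$, so it suffices to show that $-1\notin H$.

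  Suppose that $\tau$ is isotopic to a contactomorphism. Then $\alpha$ and $\tau^*\alpha=-\alpha$ are homotopic through nowhere vanishing forms. Trivialize the cotangent bundle and let $g\colon L(p,q)\to S^2$ be the Gauss map of $\alpha$, so that $e(\xi_{std})=2g^*\omega$ for a generator $\omega$ of $H^2(S^2;\Z)$. As $g$ is homotopic to $-g$, we have $g^*\omega=-g^*\omega$, and so $e(\xi_{std})=0$.

  On the other hand, the standard contact structure on $S^3$ is spanned over $\C$ by the vector field $(-\bar z_2,\bar z_1)$, which the generating deck transformation multiplies by $\zeta^{1+q}$. So $\xi_{std}$ is the flat line bundle associated with this character of $\Z_p$. The Euler class gives an isomorphism $\operatorname{Hom}(\Z_p,S^1)\to H^2(L(p,q);\Z)$, and therefore $e(\xi_{std})=0$ only if $q\equiv-1\pmod p$. This contradiction shows that $-1\notin H$.
\end{proof}

\end{document}
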